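# Universal Crystal Correlators from a Two-Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dijkgraaf, Sinkovics and Temürhan conjectured that the incomplete beta kernel of the melting crystal is the universal scaling limit of a Chern–Simons two-matrix model with unitary measure. We prove a precise form of this conjecture, with one matrix quantized on a lattice. It holds for general potentials, at every 't Hooft coupling, and at every site whose density stays away from 0 and 1. The kernel arises as the correlator of generalized branes, and its parameter is identified with a point on the spectral curve.

## 1. Introduction

Non-compact branes of the topological B-model behave as free fermions on a spectral curve. Dijkgraaf, Sinkovics and Temürhan [1] used this to obtain the sine and Airy kernels from a semiclassical computation. They then expressed the correlators of the Calabi–Yau crystal through *generalized branes*, which are fermions carrying a slice label as well as a position. At short distances these correlators reduce to the incomplete beta kernel of Okounkov and Reshetikhin [2], which we write as

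$$B^\pm_\eta(t,d)=\frac1{2\pi i}\int_{\bar\eta}^{\eta}(1+\xi z)^t z^{d-1}\,dz .\tag{1.1}$$

Here $\xi>0$, $\operatorname{Im}\eta>0$, and the path crosses the positive or negative real axis according to the sign. It was conjectured in [1] that this kernel is the universal limit of a two-matrix model with unitary measure, of the kind found in Chern–Simons theory [3, 4].

The conjecture leaves the model and the observable to be specified. We take matrices $X,Y$ whose eigenvalues $u_i,v_j$ have weight

$$\mathcal D(u)\,\det\big(e^{u_iv_j/g}\big)\,\mathcal D(v)\prod_i e^{-(V(u_i)+W(v_i))/g},\qquad \mathcal D(u)=\prod_{i<j}2\sinh\frac{u_j-u_i}2 .\tag{1.2}$$

In the quantization of [4], $u$ and $v$ are conjugate holonomies. Each solid torus supplies a factor $\mathcal D$, and the determinant represents the $S$ transformation. Since (1.1) describes a lattice process, we take $u_i\in g\mathbb Z$, as in the discrete Chern–Simons model [5].

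A generalized brane on slice $t$ is a fermion of $X$ conjugated by $t$ copies of the brane $\det(1+\xi e^Y)$. We show that its two-point function converges to (1.1), with

$$\log\eta=V'(u)-\frac12\int\coth\frac{u+i0-u'}2\,\rho(u')\,du',\tag{1.3}$$

where $\rho$ is the eigenvalue density. We also show that the local statistics of $X$ become independent of the spectrum of $Y$. So the beta kernel does not come from ordinary joint eigenvalue correlators, and the generalized branes are needed.

Universality of (1.1) is known for uniformly weighted tilings [6, 7, 8] and for non-colliding walks with equal drifts after a long time [9]. Periodic weights on special domains are treated in [10]. For lattice one-matrix models with analytic potentials, the discrete sine kernel was obtained in [11]. For coupled continuous matrices, the results we know assume a special potential [12], an equally spaced source [13], or weak interaction [14]. None of these covers (1.2), and even our statement on a single slice appears to be new. We need no analyticity, no convexity and no condition on the number of cuts.

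The proof conditions on the eigenvalues outside a small window, as in [15]. The square root of the conditional weight is then almost the ground state of a free hopping Hamiltonian, a local lattice version of Sutherland's observation [16]. Every limit is therefore a mixture of Fermi seas, and Wick's theorem shows that only one sea occurs. A related strategy, which characterizes continuous limits by loop equations, is developed in [17].

## 2. Branes in the two-matrix model

Fix $\mu>0$ and set $g=\mu/N$. Write $u=gx$, with integers $x_1<\dots<x_N$, and put

$$|x|=\sum_i x_i,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i),\qquad E_v(x)=\det(e^{x_iv_j}).$$

Weyl's formula gives $\mathcal D(gx)=E_\kappa(x)$, where $\kappa_j=g(j-\frac{N+1}2)$. We study the probability measure

$$P(x,dv)\propto L(x)\,E_v(x)\,\mathcal D(v)\prod_j\nu(dv_j),\qquad L(x)=E_\kappa(x)\prod_i w(x_i),\quad w(a)=e^{-V(ga)/g},\tag{2.1}$$

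with $v_1<\dots<v_N$. There are two assumptions:

- $V$ is $C^1$, and $V(u)/|u|\to\infty$ as $|u|\to\infty$.
- $\nu$ is a finite positive measure on a fixed interval $[-D,D]$, with at least $N$ points in its support. It may depend on $N$ in any way. We take $D\ge\mu/2$.

The choice $\nu=e^{-W/g}dv$ gives (1.2) with a cutoff, and a measure with $N$ atoms gives an arbitrary bounded external source. If a model without cutoff has $\max|v_j|\le D$ with probability tending to one, the cutoff changes all probabilities by $o(1)$.

The Chern–Simons model of $S^3$ is a special case. For $V=u^2/2$, Poisson summation over $x$ leaves the weight

$$\mathcal D(v)^2\prod_j e^{-(W(v_j)-v_j^2/2)/g}\,\big(1+O(e^{-2\pi^2/g})\big).$$

For $W=v^2$ this is the continuous matrix integral of [3, 4].

We now insert branes. Multilinearity of the determinant gives

$$\sum_{\epsilon\in\{0,1\}^N}\xi^{|\epsilon|}E_v(x+\epsilon)=E_v(x)\prod_j(1+\xi e^{v_j}).\tag{2.2}$$

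Thus $\det(1+\xi e^Y)$ acts on $X$ by moving each eigenvalue zero or one steps. Terms with a collision vanish, so dividing (2.2) by its right side defines a transition probability. Starting from $x^{(0)}=x$, we obtain slices $x^{(1)},x^{(2)},\dots$. They form non-intersecting paths, which describe the surface of a crystal.

Introduce the functions

$$l^{(t)}_k(b)=\sum_n\binom tn\xi^n e^{\kappa_k(b-n)}w(b-n),\qquad r^{(s)}_j(a)=\int\frac{e^{(a+\kappa_j/g)v}}{(1+\xi e^v)^s}\,\nu(dv),$$

and the matrix $M_{kj}=\sum_a l_k^{(0)}(a)r_j^{(0)}(a)$. After integration over $v$, the weight of slices $0,\dots,m$ is a product of determinants. It consists of $\det l^{(0)}_k(x^{(0)}_i)$, one Toeplitz determinant for each step, and $\det r^{(m)}_j(x_i^{(m)})$. By the Eynard–Mehta theorem [18], the correlation functions are minors of

$$K(s,a;t,b)=\tilde K(s,a;t,b)-1_{s<t}\binom{t-s}{b-a}\xi^{b-a},\qquad \tilde K=\sum_{j,k}r_j^{(s)}(a)(M^{-1})_{jk}\,l^{(t)}_k(b).\tag{2.3}$$

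This is the two-point function of the generalized branes. The definitions give

$$\begin{aligned}\tilde K(s-1,a;t,b)&=\tilde K(s,a;t,b)+\xi\tilde K(s,a+1;t,b),\\ \tilde K(s,a;t+1,b)&=\tilde K(s,a;t,b)+\xi\tilde K(s,a;t,b-1).\end{aligned}\tag{2.4}$$

The function $B^+_\eta(t-s,a-b)$ obeys the same relations.

Write $K(a,b)=K(0,a;0,b)$ and $R(x)=\det r_j^{(0)}(x_i)$. Regard $L$ and $R$ as Slater determinants in the Fock space of lattice fermions $\psi_a,\psi_a^*$. Then

$$K(a,b)=\frac{\langle L|\psi_b^*\psi_a|R\rangle}{\langle L|R\rangle}=\mathbb E\Big[1_{a\in x}\frac{L(x_{a\to b})}{L(x)}\Big],\tag{2.5}$$

where $x_{a\to b}$ has the entry $a$ replaced by $b$. Higher correlators obey Wick's theorem. At each site $h$, define $\eta_N(h)$ by

$$\arg\eta_N=\pi K(h,h),\qquad \operatorname{Im}\eta_N=\pi K(h+1,h).$$

**Theorem 1.** *Let $h=h_N$ be any sites with $gh$ bounded and $K(h,h)$ bounded away from $0$ and $1$. Then $\eta_N(h)$ stays in a compact subset of the upper half-plane. For all fixed $\xi>0$, $s,t\ge0$ and $a,b\in\mathbb Z$,*

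$$K(s,h+a;t,h+b)-B^\pm_{\eta_N(h)}(t-s,a-b)\longrightarrow0,$$

*with the upper sign for $s\ge t$ and the lower sign for $s<t$. The eigenvalues of $X$ within a fixed number of sites of $h$ are asymptotically independent of the whole spectrum of $Y$.*

**Theorem 2.** *Suppose $K(h,h)$, as a function of $u=gh$, converges weakly to $\rho$, with $\int\rho=\mu$. Let $\eta(u)$ be given by (1.3). Then $\eta_N(\lfloor u/g\rfloor)\to\eta(u)$ locally in measure on the set $\{0<\rho<1\}$.*

The plaquettes of the crystal are the holes of our paths. Passing to holes and substituting $z\to-z/\xi$ turns the limit in Theorem 1 into the kernel of [1, 2], up to a conjugation and a shear of coordinates.

## 3. Local geometry of the coupling

We first show that, at short distances, the second matrix exerts only a constant force on the first. The Harish-Chandra–Itzykson–Zuber formula reads

$$E_v(x)=c(v)\,\Delta(x)\,e^{G_v(x)},\qquad e^{G_v(x)}=\int_{U(N)}e^{\sum_i x_iA_{ii}}\,dU,\qquad A=U\operatorname{diag}(v)\,U^* .$$

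Hence $G_v$ is symmetric and convex on $\mathbb R^N$, a fact exploited in [19]. Let $\langle\cdot\rangle$ denote the normalized average in this integral. The force $f_i=\partial_iG_v=\langle A_{ii}\rangle$ lies in $[-D,D]$. The Hessian of $G_v$ is the covariance matrix of the $A_{ii}$.

Integrate first over the $U(2)$ acting on the indices $i,j$, and put $\alpha=(A_{ii}-A_{jj})/2$. This group preserves $A_{ii}+A_{jj}$, the other diagonal entries, and $\alpha_0^2=\alpha^2+|A_{ij}|^2$. Under its Haar measure, $\alpha$ is uniform on $[-\alpha_0,\alpha_0]$. Integration by parts in $\alpha$ gives

$$\langle2\alpha\,\phi(\alpha)\rangle=\big\langle|A_{ij}|^2\big((x_i-x_j)\phi+\phi'\big)\big\rangle .$$

With $\phi=1$ we get $f_i-f_j=(x_i-x_j)\langle|A_{ij}|^2\rangle$. Therefore $f_1\le\dots\le f_N$ and

$$\sum_{j\ne i}\frac{f_j-f_i}{x_j-x_i}\le\langle(A^2)_{ii}\rangle\le D^2 .\tag{3.1}$$

With $\phi=2\alpha$ and $|x_i-x_j|\ge1$ we get

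$$\operatorname{Var}(A_{ii}-A_{jj})\le(2D+2)\,|f_i-f_j| .\tag{3.2}$$

We also use the Gelfand–Tsetlin formula

$$E_v(x)=\Delta(v)\int e^{\sum_k v_k(|y^k|-|y^{k-1}|)}\,dy,$$

where $y^k\in\mathbb R^k$ are interlacing rows, $y^N=x$ and $|y^0|=0$. The interlacing conditions define a convex sublattice, and the exponent is linear. Marginals preserve log-concavity [20], so $\operatorname{Hess}G_v\le-\operatorname{Hess}\log\Delta$. That is,

$$\operatorname{Var}\Big(\sum_i\zeta_iA_{ii}\Big)\le\sum_{i<j}\frac{(\zeta_i-\zeta_j)^2}{(x_i-x_j)^2}.\tag{3.3}$$

Marginals also preserve log-supermodularity [21], so

$$E_v(x\vee x')\,E_v(x\wedge x')\ge E_v(x)\,E_v(x').\tag{3.4}$$

Take a window $J=[h-n,h+n]$. The *class* of $x$ is the set of lattice configurations that agree with $x$ outside $J$. Let $I$ be the set of labels of the particles in $J$, and put

$$S_a(x)=\sum_{x_j\ne a}\frac1{|x_j-a|}.$$

**Lemma 1.** *Given $n$ and $\varepsilon$, there is $\Lambda=\Lambda(n,\varepsilon,D)$ with the following property. If $x$ has a particle $a\in J$ with $S_a(x)\ge\Lambda$, then for some $\bar f\in[-D,D]$ we have $|f_j-\bar f|\le\varepsilon$ for all $j\in I$, throughout the convex hull of the class.*

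*Proof.* By symmetry, suppose the particles to the right of $a$ contribute at least $\Lambda/2$ to $S_a$. Let $i=\min I$, fix $m\ge2n+1$, and take $\Lambda>2m$.

A point $y$ of the convex hull has gaps at least 1. For $j\ge i+m$ it satisfies $y_j-y_i\le(2n+1)(x_j-a)$. Monotonicity of $f$ and (3.1) then give, at $y$,

$$0\le f_{i+m}-f_i\le\delta:=\frac{(2n+1)D^2}{\Lambda/2-m}.$$

Apply (3.3) to the indicator of $\{i,\dots,i+m-1\}$. Its right side is at most $4(1+\log m)$. Comparing $A_{jj}$ with the average over this block by (3.2), we find

$$\sqrt{\operatorname{Var}A_{jj}}\le\frac{2\sqrt{1+\log m}}m+\sqrt{(2D+2)\delta},\qquad j\in I .$$

Choose $m$ large and then $\Lambda$ large. The forces $f_j$, $j\in I$, now nearly coincide at each $y$. Their derivatives in the window coordinates are arbitrarily small, so they are also nearly independent of $y$. ∎

It remains to exclude particles that are too isolated for Lemma 1 to apply.

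**Lemma 2.** *If $ga$ is bounded and $\Lambda$ is fixed, then $P(a\in x,\ S_a(x)\le\Lambda)\to0$.*

*Proof.* Condition on $v$. The weight of $x$ is proportional to $\Delta^2e^{G_v+G_\kappa}\prod w$. Fix a set $x^\circ$ of $N-1$ particles with $a\notin x^\circ$ and $S_a(x^\circ)\le\Lambda$. Let $p(b)$ be the probability of $x^\circ\cup\{b\}$, with $p(b)=0$ for $b\in x^\circ$. Put

$$\Pi(z)=\prod_{c\in x^\circ}\Big(1-\frac{z^2}{(c-a)^2}\Big).$$

The function $G_v+G_\kappa$ is convex, and the second differences of $\log w$ tend to zero. So for fixed $d$ and large $N$, uniformly in $v$ and $x^\circ$,

$$p(a+d)+p(a-d)\ge2\sqrt{p(a+d)\,p(a-d)}\ge|\Pi(d)|\,p(a).$$

Divide by $d$, and sum over $1\le d\le n$ and over $x^\circ$. Every configuration on the left has $S_a\le\Lambda+1$, so it is counted with total weight at most $\Lambda+1$. Hence

$$P(a\in x,\ S_a\le\Lambda)\le\frac{\Lambda+1}{c_n},\qquad c_n=\inf\sum_{d=1}^n\frac{|\Pi(d)|}d .$$

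We take the infimum over all finite or infinite subsets of $\mathbb Z\setminus\{a\}$ with $S_a\le\Lambda$. This family is compact in the product topology, and each $\Pi(d)$ is continuous on it. To prove $c_n\to\infty$, it therefore suffices that the series diverge for each member.

The function $\Pi$ is even and of exponential type zero. If the series converged, the entire function $(\Pi(z)-1)/z$ would tend to zero along the integers. By Pólya's theorem, a function of type zero that is bounded on $\mathbb Z$ is constant [22]. Then $\Pi\equiv1$, for which the series diverges. ∎

For fixed $n$ and $\varepsilon$, with probability tending to one, either $J$ is empty or the conclusion of Lemma 1 holds for both $G_v$ and $G_\kappa$. A diagonal argument lets $n\to\infty$ slowly.

Let $\mathcal F$ denote the data consisting of $v$ and the class of $x$. We obtain an $\mathcal F$-measurable *good event* of probability $1-o(1)$. On it, uniformly over the class,

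$$\sqrt{LE_v}=c\,\Delta(x)\,e^{\sigma|x|+o(1)},\qquad \gamma(x):=\tfrac12\log\frac{E_v}L=c'+\lambda|x|+o(1),\tag{3.5}$$

where

$$\sigma=\tfrac12\big(\bar f_v+\bar f_\kappa-V'(gh)\big),\qquad\lambda=\tfrac12\big(\bar f_v-\bar f_\kappa+V'(gh)\big).$$

We set $\bar f_v=\bar f_\kappa=0$ if $J$ is empty or the good event fails. Then $\sigma$ and $\lambda$ are bounded and $\mathcal F$-measurable.

## 4. Universal correlator from the Fermi sea

In this section $gh$ is bounded and the density is unrestricted. We measure positions from $h$. A *local observable* is a polynomial in $\psi_a,\psi^*_a$ that conserves particle number.

Let $\Psi$ and $\Phi$ be the unit vectors supported on the class and proportional to $\sqrt{LE_v}$ and $\Delta(x)e^{\sigma|x|}$, respectively. On the good event, $\|\Psi-\Phi\|\to0$. We claim that the random state $\omega_N=\langle\Psi,\cdot\,\Psi\rangle$ becomes a ground state of

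$$H=-\sum_a(\psi_a^*\psi_{a+1}+\psi_{a+1}^*\psi_a).$$

Put $\ell_i^\pm(x)=\Delta(x\pm e_i)/\Delta(x)\ge0$. The polynomial $\sum_i\Delta(x\pm e_i)$ is antisymmetric and has the degree of $\Delta$, so $\sum_i\ell_i^\pm=N$. Let $H_J$ contain the bonds inside $J$. Let $\mathcal U(x)$ be the sum of $e^{\pm\sigma}\ell_i^\pm(x)$ over all steps not contained in $J$. Then

$$(H_J-\mathcal U)\Phi=-2N\cosh\sigma\;\Phi .$$

The operator has nonpositive off-diagonal entries, and $\Phi$ is positive. By Perron–Frobenius, $\Phi$ is its ground state on the class. For a fixed local observable $\mathcal O$ and large $n$, this gives

$$\langle\Phi,\mathcal O^*[H-\mathcal U,\mathcal O]\,\Phi\rangle\ge0 .\tag{4.1}$$

We show that $\mathcal U$ drops out. Rearranging particles within the support of $\mathcal O$ multiplies $\ell_i^\pm$, for a distant particle, by $1+O(x_i^{-2})$. Therefore

$$\|[\mathcal U,\mathcal O]\Phi\|\le C\|Q\Phi\|,\qquad Q(x)=\sum_{|x_i|\ge n}\frac{\ell_i^++\ell_i^-}{x_i^2}.$$

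Particles with $|x_i|>1/g$ contribute at most $2Ng^2$ to $Q$. For the others the forces are bounded, so

$$(\ell_i^\pm)^2\le C\,\frac{P(x\pm e_i\mid v)}{P(x\mid v)}.$$

Moving the particle at a given site is an injective map. The numerator attached to each site in $Q$ thus has bounded second moment. By Minkowski's inequality, $(\mathbb E Q^2)^{1/2}\le C/n+2Ng^2\to0$. On the good event $\|Q\Phi\|^2\le2\,\mathbb E(Q^2\mid\mathcal F)$, so the $\mathcal U$ term in (4.1) tends to zero in probability.

The pair $(\lambda,\omega_N)$ takes values in a compact metrizable space. Pass to a subsequence converging in law to $(\lambda,\omega)$. Almost surely,

$$\omega(\mathcal O^*[H,\mathcal O])\ge0\quad\text{for all local }\mathcal O .\tag{4.2}$$

Appendix A shows that such a state is a mixture of the Fermi seas $\omega_\theta$, in which the momenta $|p|<\theta$ are filled. The mixing measure is determined by the two-point function of $\omega$. We may thus regard $(\lambda,\theta)$ as a random pair, and we set

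$$k(d)=e^{\lambda d}\,\frac{\sin\theta d}{\pi d}=\frac1{2\pi i}\int_{\bar\eta}^\eta z^{d-1}dz,\qquad\eta=e^{\lambda+i\theta}.$$

The two endpoints $\eta,\bar\eta$ play the role of the two sheets in the brane picture of [1].

We next show that $k$ is not random. The definition of $\gamma$ gives the exact identity

$$\frac{\langle L|\mathcal O|R\rangle}{\langle L|R\rangle}=\mathbb E\,\langle\Psi,e^{-\gamma}\mathcal O\,e^\gamma\Psi\rangle .$$

A local move changes $\gamma$ by a bounded amount, so we can take limits using (3.5). We find $K(a,b)\to\bar k(a-b)$, where $\bar k=\mathbb E k$. The four-point function converges to

$$\mathbb E\big[k(a-b)k(a'-b')-k(a-b')k(a'-b)\big].$$

By Wick's theorem at finite $N$, it also converges to the same expression with $k$ replaced by $\bar k$. Comparing the two shows that

$$C(d,d')=\operatorname{Cov}\big(k(d),k(d')\big)$$

depends only on $d+d'$. Since $k(d+j)k(d'-j)=O(j^{-2})$, it follows that

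$$C(d,d')=-\lim_{j\to\infty}\bar k(d+j)\,\bar k(d'-j).$$

So $C$ has rank at most one. A rank-one covariance on $\mathbb Z$ that depends only on $d+d'$ has the form $c\,\tau^{d+d'}$ with $\tau\ne0$. Hence $k(d)=\bar k(d)+\zeta\tau^d$ for a single random variable $\zeta$. Any two realizations satisfy

$$\eta_1^d-\bar\eta_1^d-\eta_2^d+\bar\eta_2^d=2\pi i\,(\zeta_1-\zeta_2)\,d\,\tau^d\qquad(d\in\mathbb Z).$$

The sequence $d\,\tau^d$ is not a linear combination of exponentials, so $\zeta_1=\zeta_2$. Thus $k$ is deterministic. So is $\theta=\pi k(0)$, and so is $\lambda$ when $0<\theta<\pi$.

In particular, conditional probabilities of local events given $\mathcal F$ converge in probability to constants. Since $\mathcal F$ contains $v$, this proves the independence claim of Theorem 1.

We record the result in the original coordinates. Let $f^v_{(h)}$ be the force on the first particle at or to the right of $h$, or $D$ if there is none. Define $f^\kappa_{(h)}$ in the same way, and put

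$$\theta_N=\pi K(h,h),\qquad\lambda_N=\tfrac12\big(\mathbb E f^v_{(h)}-\mathbb E f^\kappa_{(h)}+V'(gh)\big).$$

If $0<\theta<\pi$, that particle lies in $J$ with probability tending to one, so $\lambda_N\to\lambda$ by Lemma 1. If $\theta\in\{0,\pi\}$, then $k$ does not depend on $\lambda$. The sites and the subsequence were arbitrary. Therefore, uniformly for $gh$ in compact sets,

$$K(h+a,h+b)=e^{\lambda_N(a-b)}\,\frac{\sin\theta_N(a-b)}{\pi(a-b)}+o(1).\tag{4.3}$$

This proves Theorem 1 for $s=t=0$.

## 5. Correlators in the crystal

### 5.1. Moving between slices

Assume the hypotheses of Theorem 1, and pass to a subsequence with $\eta_N\to\eta=|\eta|e^{i\theta}$. Measure positions from $h$ again. Since

$$B^+_\eta(t,d)-B_\eta^-(t,d)=\binom t{-d}\xi^{-d}\qquad(t>0),$$

it suffices to prove $\tilde K(s,a;t,b)\to B^+_\eta(t-s,a-b)$. The second relation in (2.4) reduces this to $t=0$. The case $s=0$ is (4.3).

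We use induction on $s$. The first relation in (2.4) determines the limit up to a solution of the homogeneous equation:

$$K(s,a;0,b)=B^+_\eta(-s,-d)+(-\xi)^d\,c_N(b)+o(1),\qquad d=b-a .\tag{5.1}$$

We must show that $c_N(b)\to0$.

The product $-K(s,a;0,b)\,K(0,b;s,a)$ is the covariance of two occupation numbers, so its modulus is at most 1. The second factor is already known to converge to $B^-_\eta(s,d)$. Expanding the binomial gives, for large $|d|$,

$$B^-_\eta(s,d)=\frac{\operatorname{Im}\big[(1+\xi\eta)^s\eta^d\big]+O(|\eta|^d/|d|)}{\pi d}.$$

Because $0<\theta<\pi$, one of any two consecutive large values of $|d|$ satisfies $|B^-_\eta(s,d)|\ge c|\eta|^d/|d|$. Integrating along the circular arc also gives $|B^+_\eta(-s,-d)|\le C|\eta|^{-d}$. For these values of $d$, (5.1) implies

$$\limsup_N|c_N(b)|\le C\,|d|\,(\xi|\eta|)^{-d}.$$

If $\xi|\eta|\ne1$, let $d$ tend to $+\infty$ or $-\infty$ as appropriate. This gives $c_N(b)\to0$ and completes the induction.

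For $\xi|\eta|=1$ we use monotonicity in $\xi$, noting that $\eta$ does not depend on $\xi$. Given $(x,v)$, the paths up to slice $m$ have weight $\xi^{|x^{(m)}|}E_v(x^{(m)})$ on a finite distributive lattice. By (3.4) and Holley's theorem [23], paths with parameters $\xi_-<\xi<\xi_+$ can be coupled monotonically.

Consider the flux

$$F(s,a)=\#\{i:x_i^{(0)}\le a<x_i^{(s)}\}.$$

It is increasing in the paths. Together with $x^{(0)}$ it determines the occupation numbers, since the change at site $a$ is $F(s,a-1)-F(s,a)$. Differentiating $\log\det M$ with respect to the weight of one step shows that a jump from $(s-1,a)$ to $(s,a+1)$ has probability $\xi\tilde K(s,a+1;s-1,a)$. The case already proved therefore gives

$$\mathbb E F_\pm(s,a)\to\frac s\pi\arg(1+\xi_\pm\eta).$$

Under the coupling,

$$P(F\ne F_+)\le\mathbb E F_+-\mathbb E F_-\le C(\xi_+-\xi_-)+o(1).$$

Letting $\xi_\pm\to\xi$ proves convergence of all correlation functions at $\xi$. In particular, the covariance used above converges to $-B^+_\eta(-s,-d)B^-_\eta(s,d)$. Choosing $d$ with $B^-_\eta(s,d)\ne0$ gives $c_N(b)\to0$. This completes the proof of Theorem 1.

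### 5.2. The spectral curve

We now prove Theorem 2. By (4.3), covariances of distinct occupation numbers at bounded distance are at most $o(1)$. The mean occupation of $n$ consecutive sites thus has variance at most $1/n+o(1)$. Hence $g\sum_i\delta_{u_i}$ converges to $\rho$ in probability.

Insert a brane and an antibrane one lattice step apart, as in the discrete loop equations of [24]. Partial fractions give

$$\prod_j\frac{\sinh\frac12(z\pm g-u_j)}{\sinh\frac12(z-u_j)}=\cosh\frac\mu2\pm\sinh\frac g2\sum_i\frac{\mathcal D(u\pm ge_i)}{\mathcal D(u)}\coth\frac{z-u_i}2 .\tag{5.2}$$

For $0<\operatorname{Im}z<2\pi$, the left side is bounded, and its expectation converges to $e^{\pm\mathcal R(z)}$, where

$$\mathcal R(z)=\frac12\int\coth\frac{z-u'}2\,\rho(u')\,du',\qquad\operatorname{Im}\mathcal R(u+i0)=-\pi\rho(u).$$

On the right, the ratios of $\mathcal D$ are nonnegative and sum to $\sinh(\mu/2)/\sinh(g/2)$. By (2.5), their expectations at $u=gh$ equal

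$$e^{V'(u)}K(h,h+1)+o(1)\qquad\text{and}\qquad e^{-V'(u)}K(h,h-1)+o(1),$$

for the upper and lower signs respectively. These are locally bounded. Stieltjes inversion therefore gives the local weak limits

$$\pi K(h+1,h)\rightharpoonup|\eta(u)|\sin\pi\rho,\qquad\pi K(h,h+1)\rightharpoonup|\eta(u)|^{-1}\sin\pi\rho .\tag{5.3}$$

The functions $\mathbb E f^v_{(h)}$ and $\mathbb E f^\kappa_{(h)}$ are bounded and monotone in $h$. By Helly's theorem, along a subsequence $\lambda_N$ converges almost everywhere to some $\lambda_\infty$. We may also assume $\sin\theta_N\rightharpoonup\chi$. Then (4.3) and (5.3) give

$$e^{\pm\lambda_\infty}\chi=|\eta|^{\pm1}\sin\pi\rho .$$

Thus $\chi=\sin\pi\rho$, and $e^{\lambda_\infty}=|\eta|$ wherever $0<\rho<1$.

Since also $\theta_N\rightharpoonup\pi\rho$, the integral of

$$\sin\pi\rho+(\theta_N-\pi\rho)\cos\pi\rho-\sin\theta_N$$

over any bounded interval tends to zero. By strict concavity of the sine on $[0,\pi]$, this integrand is nonnegative, and it is bounded away from zero wherever $|\theta_N-\pi\rho|\ge\delta$. So $\theta_N\to\pi\rho$ locally in measure. Together with (4.3), this proves Theorem 2.

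Equation (1.3) says that $\eta=e^v$ on the planar curve $v=V'(u)-\mathcal R(u)$. The two potentials affect the short-distance crystal only through this point of the curve.

The results have a definite range. Universality holds at every site allowed in Theorem 1, but the identification (1.3) is proved only in measure. We keep the number of inserted branes fixed and obtain no rate of convergence. Slices at distance of order $N$, and the oscillatory model with imaginary $g$, are not treated.

## Appendix A. Ground states of lattice fermions

Let $\omega$ be a state on the fermion algebra over $\mathbb Z$ that is invariant under phase rotations and satisfies (4.2). We show that it is a mixture of the $\omega_\theta$. Ground states at fixed chemical potential were classified by Araki and Matsui [25]. Here the chemical potential is unspecified, so we include an argument.

Local observables form a core for the generator of the free dynamics on the number-conserving algebra. Condition (4.2) therefore implies $\omega(\mathcal O^*\mathcal O)=0$ whenever $\mathcal O$ has strictly negative energy transfer [26, Proposition 5.3.19].

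The one-particle energy is $-2\cos p$. Divide momentum space into $m$ shells

$$(j-1)\pi/m\le|p|\le j\pi/m,\qquad j=1,\dots,m,$$

and choose an orthonormal basis in each. If $\phi$ lies in a lower shell than $\phi'$, take $\mathcal O=\psi^*(\phi)\psi(\phi')$. We obtain

$$\omega\big(n(\phi')(1-n(\phi))\big)=0,\tag{A.1}$$

where $n(\phi)=\psi^*(\phi)\psi(\phi)$. For adjacent shells this follows by approximation in norm.

In the GNS representation, the occupation numbers of the basis commute and have a joint distribution. By (A.1), almost surely a particle in any shell forces all lower shells to be full.

Let $Q_j$ project on the event that $j$ is the last shell with infinitely many particles, with $j=0$ if there is none. This event is unaffected by changing finitely many occupations. Hence $Q_j$ commutes with every fermion operator, and $\omega$ is a convex combination of the states

$$\omega^{(j)}=\omega(Q_j\,\cdot\,)/\omega(Q_j).$$

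In $\omega^{(j)}$ the shells below $j$ are full. Shell $j+1$ has holes, so all shells above it are empty. Thus $\omega^{(j)}$ agrees with $\omega_{j\pi/m}$ on the algebra generated by the shells other than $j$ and $j+1$.

Removing those two shells changes each $\psi_a$ by at most $\sqrt{2/m}$ in norm. For every local observable, therefore,

$$|\omega^{(j)}(\mathcal O)-\omega_{j\pi/m}(\mathcal O)|\le C_{\mathcal O}\,m^{-1/2}.$$

Letting $m\to\infty$ and taking a weak limit of the mixing measures on $[0,\pi]$ proves the claim.
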